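\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\U}{\mathbf U}
\newcommand{\T}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\frac{dt}{2\pi}}

\begin{document}

\title[Invertible harmonic mappings: a direct proof]{A direct proof of Kalaj's theorem on invertible harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C55, Secondary 31A05}

\begin{abstract}
Kalaj extended the Rad\'o--Kneser--Choquet theorem to Lipschitz boundary data
and smooth, possibly nonconvex, image domains. We give a short proof of his
theorem by applying the argument principle and the maximum principle to the
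derivatives of the given mapping. It uses neither approximation of the boundary
data nor the theorem of Alessandrini and Nesi, and it covers all Dini smooth
curves. As a supplement we show that, for such data, invertibility is equivalent
to nonnegativity of the boundary Jacobian.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

Every continuous complex function $F$ on the unit circle $\T$ has a harmonic
extension $w=P[F]$ to the unit disk $\U$. A basic problem in the theory of planar
harmonic mappings (see Duren \cite{dure}) is to decide from $F$ whether $w$ is
invertible. By the Rad\'o--Kneser--Choquet theorem \cite{knes}, $w$ is a
diffeomorphism whenever $F$ is a homeomorphism onto a convex Jordan curve. For
other curves a further condition is needed. Alessandrini and Nesi found one in
terms of the Jacobian $J_w=|w_z|^2-|w_{\bar z}|^2$.

\begin{proposition}[\cite{ale}]\label{ales}
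Suppose that $F$ is an orientation preserving $C^1$ diffeomorphism of $\T$ onto
the boundary of a Jordan domain $D$, and that $w=P[F]\in C^1(\overline\U)$. Then
$w$ is a diffeomorphism of $\overline\U$ onto $\overline D$ exactly when $J_w>0$
on $\T$.
\end{proposition}

Kalaj treated Lipschitz weak homeomorphisms $F$, for which $F'$ may vanish and
the derivatives of $w$ may be unbounded. (The definitions are recalled in
Section~2.) Write $F(t)$ for $F(e^{it})$, let $\nu(t)$ be the outer unit normal
of the image curve at $F(t)$, and put
\begin{equation}\label{T}
T_w(e^{i\tau})=\int_{-\pi}^{\pi}|F'(\tau+t)|\,
\Im\bigl[\overline{\nu(\tau)}\,\nu(\tau+t)\bigr]\cot\frac t2\dt .
\end{equation}
This is the function $T[f]$ that serves in \cite{studia} as the continuous
extension of $J_w/|F'|$. The following theorem is due to Kalaj, who proved it for
$C^{1,\alpha}$ curves in \cite{studia} and for Dini smooth curves in \cite{dini}.

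\begin{theorem}[The main result]\label{ma}
Let $D$ be the interior of a Dini smooth Jordan curve $\gamma$, for instance a
$C^{1,\alpha}$ curve. Let $F:\T\to\gamma$ be an orientation preserving Lipschitz
weak homeomorphism and let $w=P[F]$. Then $T_w$ is continuous on $\T$, and
\begin{equation}\label{jac}
J_w(e^{i\tau}):=\lim_{r\to1^-}J_w(re^{i\tau})=|F'(\tau)|\,T_w(e^{i\tau})
\quad\text{for a.e. }\tau .
\end{equation}
If $T_w>0$ on $\T$, then $w$ maps $\U$ diffeomorphically onto $D$.
\end{theorem}

The proofs in \cite{studia} and \cite{dini} follow one scheme. The boundary
function is mollified, the corresponding functions \eqref{T} are shown to be
equicontinuous, Proposition~\ref{ales} is applied to the approximating mappings,
and a theorem of Hengartner and Schober carries univalence to the limit. Later
proofs and generalizations of Proposition~\ref{ales}, in \cite{an} and \cite{kz},
keep the assumption that the mapping is $C^1$ up to the boundary.

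Our proof needs none of these four steps. The reason for approximating is that
the boundary Jacobian is the \emph{product} $|F'|\,T_w$, which can vanish. We
observe that the normal component of the holomorphic function $2zw_z$ is the
\emph{sum} $|F'|+T_w$, which cannot. The argument principle then shows that $w_z$
has no zeros, and the maximum principle gives $|w_{\bar z}|<|w_z|$.

The function \eqref{T} and the identity \eqref{jac} come from \cite{studia}.
Counting critical points by means of the turning of the tangent of $\gamma$ is
the idea behind \cite{ale}, where it is applied to the real components of $w$.
The passage from $w_z\ne0$ to univalence through the dilatation is also a known
device; see Sheil-Small \cite{ss} for step functions, and Kalaj, Liu and Zhu
\cite[Section~3]{klz} for smooth mappings of annuli. Our contribution is to see
that two elementary uniform limits (Lemma~\ref{lim}) let these ideas work for
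Lipschitz data directly.

Section~2 collects classical facts, and Theorem~\ref{ma} is proved in Section~3.
Section~4 is a supplement, not used in that proof, in which the condition $T_w>0$
is relaxed to a necessary and sufficient one.

\section{Preliminaries}

\subsection{Jordan curves and winding numbers}
Let $\gamma$ be a $C^1$ Jordan curve of length $l$, and let
$g:\mathbf R\to\gamma$ be its positively oriented $l$-periodic arc length
parameterization. A function $\varphi$ is \emph{Dini continuous} if its modulus
of continuity $\omega_\varphi$ satisfies
$\int_0^1\omega_\varphi(t)\,dt/t<\infty$. The curve is \emph{Dini smooth} if $g'$
is Dini continuous. An orientation preserving \emph{weak homeomorphism} of $\T$
onto $\gamma$ is a mapping $F=g\circ f$, where $f$ is continuous, nondecreasing,
and $f(t+2\pi)=f(t)+l$.

From now on $\gamma$ is Dini smooth, $F$ is such a mapping with Lipschitz
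constant $L$, and $w=P[F]$. The increment of $f$ over an interval is the length
of the path that $F$ traces on it, so $f$ is $L$-Lipschitz too. Since
$\nu=-ig'\circ f$, we have
\begin{equation}\label{Fprime}
F'=if'\nu,\qquad 0\le f'=|F'|\le L\qquad\text{a.e.}
\end{equation}
With $\omega(t)=\omega_{g'}(L|t|)$ we also have
\begin{equation}\label{om}
\bigl|\overline{\nu(\tau)}\,\nu(\tau+t)-1\bigr|\le\omega(t),\qquad
\int_{-\pi}^{\pi}\omega(t)\Bigl|\cot\frac t2\Bigr|\,dt<\infty .
\end{equation}
In particular the integral \eqref{T} converges absolutely for every $\tau$.

Denote by $\ind$ the winding number of a loop about $0$. Two loops in
$\mathbf C\setminus\{0\}$ have the same winding number if their quotient omits
$(-\infty,0]$. Hopf's theorem on turning tangents \cite{hopf} says that the unit
tangent of a positively oriented $C^1$ Jordan curve has winding number $1$.
Reparameterizing a loop by $f$ does not change its winding number. Therefore
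\begin{equation}\label{ind}
\ind\nu=1,\qquad
\ind(F-a)=\begin{cases}1,&a\in D,\\0,&a\notin\overline D.\end{cases}
\end{equation}

The next lemma is the usual count of preimages.

\begin{lemma}\label{deg}
If $J_w$ has no zeros in $\U$, then $J_w>0$ and $w$ is a diffeomorphism of $\U$
onto $D$.
\end{lemma}

\begin{proof}
Let $\sigma=\pm1$ be the sign of $J_w$, and let $a\notin\gamma$. The set
$w^{-1}(a)$ is a compact discrete subset of $\U$, hence finite. On a small circle
about each of its points, $w-a$ has winding number $\sigma$. Thus
$\sigma\cdot\#w^{-1}(a)=\ind(F-a)$. By \eqref{ind}, $\sigma=1$, each point of $D$
has exactly one preimage, and $w(\U)\subset\overline D$. Since $w$ is a local
diffeomorphism, $w(\U)$ is open, and so it does not meet $\gamma$.
\end{proof}

\subsection{The Poisson integral and its conjugate}
For $0\le r<1$ let
\[
P(r,t)=\frac{1-r^2}{1-2r\cos t+r^2},\qquad
Q(r,t)=\frac{2r\sin t}{1-2r\cos t+r^2}.
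\]
For a bounded measurable $2\pi$-periodic function $\varphi$ put
\[
P[\varphi](re^{i\tau})=\int_{-\pi}^{\pi}P(r,t)\varphi(\tau+t)\dt,
\]
and define $Q[\varphi]$ in the same way. By Fatou's theorem, along almost every
radius $P[\varphi]$ tends to $\varphi$ and $Q[\varphi]$ has a finite limit
\cite[Chapters~III and~VII]{zy}.

Since $r\,\partial_rP=\partial_tQ$, differentiation and integration by parts give
\begin{equation}\label{der}
w_\tau=P[F'],\qquad rw_r=-Q[F'].
\end{equation}
Moreover
\[
Q(r,t)=\frac{4r\sin^2(t/2)}{(1-r)^2+4r\sin^2(t/2)}\,\cot\frac t2 ,
\]
where the fraction lies in $[0,1]$ and tends to $1$ as $r\to1^-$, for
$0<|t|\le\pi$. It follows that
\begin{equation}\label{eps}
\eps(r):=L\int_{-\pi}^{\pi}
\Bigl(P(r,t)+\Bigl|Q(r,t)-\cot\frac t2\Bigr|\Bigr)\omega(t)\dt
\longrightarrow0\qquad(r\to1^-).
\end{equation}
Indeed, the term with $P$ tends to $L\omega(0)=0$, and the other term tends to
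$0$ by \eqref{om} and dominated convergence.

\section{The proof of the main theorem}

We measure the polar derivatives of $w$ against the normal $\nu$. For
$z=re^{i\tau}$, $0<r<1$, set
\[
X=-i\,\overline{\nu(\tau)}\,w_\tau(z),\qquad
Y=\overline{\nu(\tau)}\,rw_r(z),\qquad p=P[f'](z)\ge0 .
\]
Since $2zw_z=rw_r-iw_\tau$ and $2\bar zw_{\bar z}=rw_r+iw_\tau$, we have
\begin{equation}\label{XY}
2zw_z=\nu(\tau)(Y+X),\qquad 2\bar zw_{\bar z}=\nu(\tau)(Y-X),\qquad
r^2J_w=\Re(\overline XY).
\end{equation}

\begin{lemma}\label{lim}
For $0<r<1$ and every $\tau$,
\[
|X-p|\le\eps(r)\qquad\text{and}\qquad|\Re Y-T_w(e^{i\tau})|\le\eps(r).
\]
\end{lemma}

\begin{proof}
Put $k(t)=f'(\tau+t)\bigl(\overline{\nu(\tau)}\,\nu(\tau+t)-1\bigr)$. By
\eqref{T}, \eqref{Fprime} and \eqref{der},
\begin{align*}
X-p&=\int_{-\pi}^{\pi}P(r,t)\,k(t)\dt,\\
\Re Y-T_w(e^{i\tau})&=\int_{-\pi}^{\pi}\Bigl(Q(r,t)-\cot\frac t2\Bigr)\Im k(t)\dt .
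\end{align*}
Both bounds follow, since $|k|\le L\omega$ by \eqref{om}.
\end{proof}

The function $\Im Y$ may be unbounded, but we shall not need to estimate it.

\begin{proof}[Proof of Theorem~\ref{ma}]
By Lemma~\ref{lim} and \eqref{eps}, $T_w$ is the uniform limit of the continuous
functions $\tau\mapsto\Re Y$, so it is continuous. Along almost every radius
$X\to f'(\tau)$, and $Y$ has a finite limit whose real part is $T_w(e^{i\tau})$.
The last identity in \eqref{XY} now gives \eqref{jac}.

Suppose that $T_w>0$, and let $c=\frac13\min T_w$. Take $r$ so close to $1$ that
$\eps(r)\le c$. Since $p\ge0$, Lemma~\ref{lim} gives
\begin{equation}\label{pos}
\Re Y\ge2c,\qquad \Re(Y+X)\ge c\qquad\text{on }|z|=r .
\end{equation}
By \eqref{XY} and \eqref{pos}, the holomorphic function $zw_z$ has winding number
$\ind\nu=1$ on this circle. Hence it has exactly one zero in $|z|<r$, counted
with multiplicity, and the factor $z$ accounts for that zero. As $r$ can be taken
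arbitrarily close to $1$, $w_z$ has no zeros in $\U$.

Consequently $\mu=\overline{w_{\bar z}}/w_z$ is holomorphic in $\U$. On $|z|=r$
we have $|Y-p|\le|Y+p|$, because $p\ge0$ and $\Re Y>0$. By Lemma~\ref{lim} this
implies $|Y-X|\le|Y+X|+2\eps(r)$, and so
\[
|\mu|=\frac{|Y-X|}{|Y+X|}\le1+\frac{2\eps(r)}{c}\qquad\text{on }|z|=r .
\]
Applying the maximum principle and letting $r\to1^-$, we obtain $|\mu|\le1$ in
$\U$. If equality held at some point, then $|\mu|\equiv1$ and $J_w\equiv0$. By
\eqref{jac} we would have $F'=0$ a.e., which is impossible for a nonconstant
Lipschitz function. Thus $J_w=|w_z|^2(1-|\mu|^2)>0$ in $\U$, and Lemma~\ref{deg}
finishes the proof.
\end{proof}

\section{Mappings with nonnegative boundary Jacobian}

If $F$ is constant on an arc, then \eqref{jac} alone does not determine $T_w$
there. The next theorem shows that the choice does not matter: positivity of
\emph{any} function that satisfies \eqref{jac} in place of $T_w$ is enough. It
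also confirms, for Lipschitz data, the conjecture that closes \cite{studia}. As
in \cite{knes} and \cite{ale}, the proof considers all real projections of $w$.

\begin{theorem}\label{iff}
Let $D$ be the interior of a Dini smooth Jordan curve $\gamma$, and let
$F:\T\to\gamma$ be an orientation preserving Lipschitz weak homeomorphism. Then
$w=P[F]$ maps $\U$ diffeomorphically onto $D$ if and only if $J_w\ge0$ a.e.\ on
$\T$.
\end{theorem}

\begin{proof}[The proof of necessity]
By Lemma~\ref{deg}, $J_w>0$ in $\U$, so its radial limits are nonnegative.
\end{proof}

\begin{proof}[The proof of sufficiency]
For real $\varphi$, the function
\[
S[\varphi](z):=Q[\varphi](z)+iP[\varphi](z)
=i\int_{-\pi}^{\pi}\frac{e^{it}+z}{e^{it}-z}\,\varphi(t)\dt
\]
is holomorphic in $\U$. Let $\varphi$ be Dini continuous. Since $Q(r,\cdot)$ is
odd, the argument for \eqref{eps} shows that $S[\varphi]$ extends continuously to
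$\overline\U$, with
\begin{equation}\label{S}
S[\varphi](e^{i\tau})=\int_{-\pi}^{\pi}
\bigl(\varphi(\tau+t)-\varphi(\tau)\bigr)\cot\frac t2\dt+i\varphi(\tau).
\end{equation}
By \eqref{om} and \eqref{ind}, $\nu(t)=e^{i(t+\theta(t))}$ with $\theta$ real,
periodic and Dini continuous. As in the classical Riemann--Hilbert problem, put
$\Psi=z\exp S[\theta]$. Then $\Psi=|\Psi|\,\nu\neq0$ on $\T$.

For $|\lambda|=1$ define
\[
\Phi_\lambda=2z\,\partial_z\Re(\bar\lambda w)
=z\bigl(\bar\lambda w_z+\lambda\overline{w_{\bar z}}\bigr).
\]
Let $\mathcal Z$ be the class of holomorphic functions in $\U$ that vanish
identically or have at most one zero, counted with multiplicity. By Hurwitz's
theorem, $\mathcal Z$ is closed under locally uniform convergence. We claim that
$\Phi_\lambda\in\mathcal Z$ for every $\lambda$.

By \eqref{jac}, $f'=0$ a.e.\ on the open set $E=\{\tau:T_w(e^{i\tau})<0\}$. Hence
$\nu$ is constant on each component of $E$, and $\nu(E)$ is countable. By density
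it suffices to prove the claim when neither $\lambda$ nor $-\lambda$ is in
$\nu(E)$. Rotating the image, which does not change $T_w$, we may take
$\lambda=1$. Put $b=\Im\nu$. Then $T_w\ge0$ wherever $b=0$, and $\Phi_1=S[f'b]$
by \eqref{Fprime} and \eqref{der}.

Choose smooth periodic functions $m_j$ with $0\le m_j\le L$ and $m_j\to f'$ in
$L^1(-\pi,\pi)$. Let $T_j$ be the integral \eqref{T} with $m_j$ in place of
$|F'|$ and with the same $\nu$. For $0<\delta<\pi$,
\[
|T_j-T_w|\le L\int_{-\delta}^{\delta}\omega(t)\Bigl|\cot\frac t2\Bigr|\dt
+\cot\frac\delta2\int_{-\pi}^{\pi}|m_j-f'|\dt ,
\]
so $T_j\to T_w$ uniformly.

Fix $\eta>0$ and put $G_j=S[m_jb]+\eta\Psi$. By \eqref{S},
$\Im G_j=(m_j+\eta|\Psi|)\,b$ on $\T$. Thus $G_j/\nu\notin(-\infty,0]$ at the
points where $b\ne0$. Where $b=0$ we have $\nu=\pm1$, and \eqref{S} gives
$G_j/\nu=T_j+\eta|\Psi|$. For large $j$ this is positive at all such points. Then
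$G_j$ has winding number $\ind\nu=1$ on $\T$, so $G_j\in\mathcal Z$. Letting
$j\to\infty$ and then $\eta\to0$ proves the claim.

No $\Phi_\lambda$ vanishes identically, because $\gamma$ does not lie on a line.
Therefore $\bar\lambda w_z+\lambda\overline{w_{\bar z}}\ne0$ in $\U$ whenever
$|\lambda|=1$. This means that $|w_z|\ne|w_{\bar z}|$ throughout $\U$, and
Lemma~\ref{deg} applies.
\end{proof}

\end{document}
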